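\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\def\D{\mathbb{D}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\P{\mathbb{P}}
\def\O{\mathcal{O}}\def\Y{\mathcal{Y}}\def\W{\mathcal{W}}\def\U{\mathcal{U}}

\title[Normal degenerations of surfaces of general type]{Bounded and unbounded normal degenerations of surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

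\begin{abstract}
We show that Alexeev's boundedness theorem does not extend to rational singularities. A single deformation class of surfaces of general type has $\Q$-Gorenstein degenerations with ample canonical class, rational singularities, and unbounded Cartier index. The singularities have Milnor number $4$, and their resolution graphs have two nodes joined by a long chain. We then prove that long chains between nodes are the only source of this failure. More generally, for degenerations with ample canonical class and arbitrary normal singularities, only finitely many resolution graphs occur once we bound $K^2$, the genera of the exceptional curves, and the lengths of these chains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

By a \emph{normal degeneration} we mean a flat projective family $(W\subset\W)\to(0\in\D)$ over a germ of a nonsingular complex algebraic curve, such that $W$ is a normal surface, the other fibers are nonsingular, and $K_\W$ is $\Q$-Cartier. It is \emph{$\Q$-Gorenstein} if every reflexive power of $\omega_\W$ restricts to the corresponding reflexive power of $\omega_W$. Locally, this says that it comes from an equivariant smoothing of the index one cover.

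Suppose that $K_W$ is ample and $K_W^2$ is fixed. If $W$ is log canonical, then it lies in a bounded family by Alexeev's theorem \cite{Ale94}. Some positivity is needed, since Wahl singularities of unbounded index appear on degenerations of $\P^2$ \cite{HP10} and after antiflips \cite{HTU17}. However, many mild degenerations are not log canonical. Most singularities with a rational homology disk ($\Q$HD) smoothing are examples \cite{SSW08,Wah13}. Canedo and Urz\'ua classified the $\Q$HD degenerations of elliptic surfaces with nef canonical class \cite{CU26a}. They also found that $\P^2$ has just six non-log canonical degenerations with rational singularities \cite{CU26b}, assuming Wahl's conjecture, which is now a theorem \cite{BPSS26,PS26a}. For surfaces of general type, one asks for finiteness in place of a list: are the degenerations with rational singularities and ample canonical class bounded? We show that they are not, and we determine exactly which sets of them are.

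\begin{theorem}[Theorem \ref{unbounded}]\label{introA}
There is a deformation class of nonsingular surfaces with ample canonical class which has, for infinitely many $k\geq1$, a $\Q$-Gorenstein normal degeneration $W_k$ such that:
\begin{itemize}
\item[(1)] $K_{W_k}$ is ample, and its Cartier index is divisible by $4k+13$;
\item[(2)] $W_k$ has exactly two singular points. Both are rational, with the resolution graph $G_k$ of Figure \ref{graph} and Milnor number $4$.
\end{itemize}
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,b/.style={circle,fill=black,inner sep=1.8pt},every label/.style={font=\scriptsize}]
\draw (0,0)--(6,0) (7.5,0)--(12.7,0) (4,0)--(4,1) (9.5,0)--(9.5,1)--(10.5,1);
\draw[dashed] (6,0)--(7.5,0);
\foreach \x in {0,1,2,3} \node[b,label=below:$-2$] at (\x,0) {};
\node[b,label=below:$-2$,label=above left:$C_2$] at (4,0) {};
\node[b,label=left:$-2$] at (4,1) {};
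\node[b,label=below:$-3$,label=above:$B_0$] at (5,0) {};
\node[b,label=below:$-2$,label=above:$B_1$] at (6,0) {};
\node[b,label=below:$-2$,label=above:$B_{k-1}$] at (7.5,0) {};
\node[b,label=below:$-3$,label=above:$B_k$] at (8.5,0) {};
\node[b,label=below:$-2$,label=above left:$C_1$] at (9.5,0) {};
\node[b,label=left:$-2$,label=above:$N$] at (9.5,1) {};
\node[circle,draw,fill=white,inner sep=1.8pt,label=above:$\Gamma$] at (10.5,1) {};
\node[b,label=below:$-2$,label=above:$B_{k+1}$] at (10.5,0) {};
\node[b,label=below:$-k-5$,label=above:$E$] at (11.6,0) {};
\node[b,label=below:$-4$,label=above:$F$] at (12.7,0) {};
\end{tikzpicture}
\caption{\small The black vertices form $G_k$. The white vertex is a $(-1)$-curve.}
\label{graph}
\end{figure}

In particular, the surfaces $W_k$ all have the same Hilbert function $m\mapsto\chi(mK_{W_k})$. The construction is local in nature. A quotient singularity has finitely many P-resolutions \cite[Sect.~3]{KSB88}, but the analogous statement for rational singularities is false.

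\begin{theorem}[Theorem \ref{rationalsmoothing}]\label{introB}
There is a rational surface singularity with infinitely many normal partial resolutions which have relatively ample canonical class and admit a $\Q$-Gorenstein smoothing. Its graph has a central $(-2)$-curve and legs $[2]$, $[2,2,2,2]$, $[2,4,4]$.
\end{theorem}

A \emph{node} of the minimal good resolution graph of a singularity is a curve of positive genus or of valency at least $3$. A \emph{bridge} is a chain of curves which are not nodes and which joins two nodes, possibly equal. Its \emph{length} is its number of curves. Thus $G_k$ has one bridge, of length $k+1$. The next theorem allows arbitrary normal singularities, with any number of nodes and any legs.

\begin{theorem}[Theorem \ref{bounded}]\label{introC}
Fix $v,g,b$. Consider the normal degenerations $W$ with $K_W$ ample and $K_W^2\leq v$ whose non-log canonical singularities have exceptional curves of genus at most $g$ and bridges of length at most $b$. Then the number of singular points of $W$ is bounded, and their resolution graphs belong to a finite list. The surfaces $W$ with only rational singularities form a bounded family.
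\end{theorem}

\begin{corollary}
A set of normal degenerations with rational singularities, ample canonical class and bounded $K^2$ is bounded if and only if the lengths of its bridges are bounded.
\end{corollary}

For example, $\Q$HD singularities have no bridges \cite{BPSS26,PS26a}, so the corollary applies to them. The bound $b$ in Theorem \ref{introC} cannot be dropped by Theorem \ref{introA}. Neither can $g$, because a regular surface with ample $K$ degenerates to a normal cone over any nonsingular curve in $|mK|$.

Our starting point is the method of \cite{CU26a}, where a weighted homogeneous singularity is replaced by Wahl's Seifert partial resolution \cite{Wah13} and the resulting family is flipped. For a general singularity, the compactified Milnor fiber becomes a reducible surface, and bridges become degenerate cusps. For Theorem \ref{introA} we build such a surface by hand (Sections \ref{s2} and \ref{s3}) and smooth it by logarithmic deformation theory \cite{Kat89,KN94,GS06}. For Theorem \ref{introC} we bound the degenerate cusps and their smoothings (Section \ref{s4}), and then carry Alexeev's bound backwards through the minimal model program (Section \ref{s5}).

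The closest unboundedness result that we know is due to Park and Shin \cite{PS26b}. While disproving a conjecture of Koll\'ar \cite{Kol91}, they find smoothings of one rational singularity whose canonical algebras are finitely generated in unbounded degrees. The modifications they describe are singular along a curve, so their central fibers are not normal.

\section{Basics on slc models}\label{s1}

We write $e(\cdot)$ for the topological Euler characteristic, and $q(S)$ for the irregularity of a resolution of a normal surface $S$. Intersection numbers on $S$ are those of Mumford. The Milnor fiber of a smoothing at a point $y$ of the central fiber is denoted by $M_y$. If the central fiber is normal at $y$, then $e(M_y)=1+\mu_y$, where $\mu_y$ is the Milnor number \cite{GS83}.

\begin{definition}
An \emph{slc model} is a projective family $(Y\subset\Y)\to(0\in\D)$, smooth outside $0$, such that $\Y$ is a normal $3$-fold and $(\Y,Y)$ is log canonical. A \emph{component} of $Y$ is the normalization $S$ of an irreducible component. Its conductor is $\Delta_S$, and the irreducible curves in $\Delta_S$ are the \emph{boundary curves}. A \emph{corner} is a point of $\Delta_S$ at which $(S,\Delta_S)$ is not plt.
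\end{definition}

\begin{remark}\label{facts}
We recall the structure of slc models; see \cite[Sects.~4, 5]{KSB88} and \cite[Chs.~3--5]{Kol13}.
\begin{itemize}
\item[(1)] The $3$-fold $\Y$ is canonical, the pair $(S,\Delta_S)$ is log canonical, and $K_\Y|_S=K_S+\Delta_S$. Along $\Delta_S$ the surface $S$ has quotient singularities. The different has coefficient $1$ at a corner, and $1-\frac1n$ at a plt point of order $n$.
\item[(2)] The gluing is given by an involution of the normalization of $\coprod\Delta_S$ which preserves the different. It sends a boundary curve $C\subset S$ to a boundary curve $C'\subset S'$, possibly to $C$ itself.
\item[(3)] At the image of a corner, $Y$ is a degenerate cusp or the quotient of one by an involution, according to its index. Any other point of the double locus is a pinch point or an orbifold normal crossing point $(xy=0)\subset\frac1n(a,-a,1)$. In the last case $\Y$ is given by $xy=f(z^n,t)$.
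\end{itemize}
\end{remark}

At a general point of the image of a boundary curve $C$, the family has the form $xy=t^{\ell_C}$. We call $\ell_C$ the \emph{length} of $C$. Given a $\Q$-Cartier divisor $A=\sum\alpha_SS$, the \emph{slope} of $C$ is $s_C=(\alpha_S-\alpha_{S'})/\ell_C$. Thus $s_{C'}=-s_C$, and restricting $A-\alpha_SY$ to $S$ gives
\begin{equation}\label{restrict}
A|_S\equiv-\sum_{C\subset\Delta_S}s_C\,C.
\end{equation}

\begin{definition}\label{xi}
The tensor $(dx\otimes dy)|_C$ does not depend on the choice of $x,y$ with $xy=t^{\ell_C}$. Its dual is a rational section $\xi_C$ of the tensor product of the normal bundles of $C$ and $C'$. Let $p$ be a point of the normalization of $C$. On each side take a local equation $h$ of a Cartier multiple, say the $m$-th, of the branch through $p$. Using $h^{1/m}$ as a conormal frame, we obtain an order of vanishing $\ord_p\xi\in\Q$.
\end{definition}

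If $C$ and $C'$ are nonsingular, then we have a version of the triple point formula:
\begin{equation}\label{degree}
\sum_{p\in C}\ord_p\xi=C^2+C'^2.
\end{equation}
In general, each node of $C$ or $C'$ contributes an error of at most $2$.

\begin{remark}\label{tools}
We will use the following theorems. Here $(S,\Delta)$ is a projective log canonical surface and $\Delta$ is reduced.
\begin{itemize}
\item[(1)] Normal surfaces with an ample Cartier divisor $H$ and with $H^2$, $K\cdot H$, $\chi(\O)$ bounded form a bounded family \cite[Thm.~2.1.2]{Kol85}.
\item[(2)] If $K_S+\Delta$ is nef, then $(K_S+\Delta)^2\leq3e(S\setminus\Delta)$. This is a weak form of the orbifold Bogomolov--Miyaoka--Yau inequality \cite[Ch.~10]{K92}, \cite{Lan03}.
\item[(3)] If $-(K_S+\Delta)$ is ample over the base of a contraction, then the non-klt locus is connected near each fiber. If $K_S+\Delta$ is numerically trivial over the base, it has at most two connected components there \cite[Chs.~12, 17]{K92}.
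\item[(4)] Stable surfaces with fixed $K^2$ are bounded. If $K_S+\Delta$ is ample, then $(K_S+\Delta)^2$ is at least a positive absolute constant \cite{Ale94}.
\item[(5)] If $K_S+\Delta$ is ample and $(K_S+\Delta)^2$ is bounded, then there are a simple normal crossings pair $(\bar S,B)$ in a bounded family and a birational map $\bar S\dashrightarrow S$, such that $B$ contains the proper transform of $\Delta$ and all contracted curves \cite[Thm.~3.1]{HMX13}, \cite[Thm.~1.3]{HMX14}.
\end{itemize}
\end{remark}

\section{A series of rational singularities with two nodes}\label{s2}

Let $C_2$ be the negative section of the Hirzebruch surface $\mathbb F_2$. By blowing up over three fibers away from $C_2$, we obtain a surface $\tilde Q$ with three chains $[2]$, $[2,2,2,2]$, $[2,4,4]$ attached to $C_2$. We call the curves of the last chain $B_0,E,F$. This configuration is negative definite. Laufer's algorithm \cite{Lau72}, started from the reduced cycle, only adds curves with intersection number $1$. It ends with coefficient $5$ on $C_2$ and coefficients $(3)$, $(4,3,2,1)$, $(3,1,1)$ on the legs. Hence the configuration is rational, and it contracts to a point of a projective surface $Q$ \cite{Art62}.

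Fix $k\geq1$ and put
$$r=4k+13.$$
For $i=0,\ldots,k$, blow up $B_i\cap E$ and call the new curve $B_{i+1}$. Then blow up $B_k\cap B_{k+1}$, producing $C_1$; a general point of $C_1$, producing $N$; and a general point of $N$, producing $\Gamma$. After these $k+4$ blow-ups we have a surface $\tilde R_k$ containing the configuration in Figure \ref{graph}. Let $\phi\colon\tilde R_k\to R_k$ be the contraction of the $k+12$ curves of $G_k$. The surface $R_k$ is projective, its only singularity is rational, and $R_k\to Q$ contracts only $\Gamma$.

The next lemma uses a lattice embedding in the spirit of \cite{SSW08}. For the role of such Riemann--Roch computations in $\Q$-Gorenstein smoothings, see also \cite{PS26a}.

\begin{lemma}\label{lattice}
We have $K_{R_k}^2=K_{\tilde R_k}^2+k+8=K_{\tilde Q}^2+4$, and for all $m\in\Z$
$$\chi(R_k,mK_{R_k})\leq1+\tfrac12m(m-1)K_{R_k}^2.$$
\end{lemma}

\begin{proof}
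Give the real span of $G_k$ the negative of the intersection form. We identify it with the orthogonal sum
$$\R^k\oplus(D_7\otimes\R)\oplus(D_4\otimes\R)\oplus\R F$$
as follows. The simple roots of $D_7$ are $C_2$, the five curves on its two legs, and a vector $\beta$ adjacent to $C_2$. The simple roots of $D_4$ are $C_1,N,B_{k+1}$, and a vector $\gamma$ adjacent to $C_1$. Let $\omega$ be the fundamental weight of $\beta$, and let $\omega'$ be the sum of the fundamental weights of $\gamma$ and $B_{k+1}$. Then $|\omega|^2=\frac74$ and $|\omega'|^2=3$. For an orthonormal basis $f_1,\ldots,f_k$ of $\R^k$, put
$$B_0=\beta+f_1,\qquad B_i=f_{i+1}-f_i\ \ (0<i<k),\qquad B_k=\gamma-f_k,$$
$$E=-\textstyle\sum f_i+\omega-\omega'-\frac14F.$$
These vectors have the products prescribed by $G_k$. The vector $\kappa=-\sum f_i+2\omega+\frac12F$ satisfies $\langle\kappa,C\rangle=|C|^2-2$ for every curve $C$ in $G_k$. So $K_{\tilde R_k}=\phi^*K_{R_k}-\kappa$, and $|\kappa|^2=k+8$ gives the first claim.

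Let $\Lambda_0=\Z^k\oplus D_7\oplus D_4\oplus\Z F$ and $\Lambda=\Lambda_0+\Z E$. We have $4E\in\Lambda_0$ and $\kappa-2E\in\Lambda_0$, so $\Lambda$ contains $\kappa$ and all curves of $G_k$. Let $c\in\kappa+2\Lambda$. Then $c/2\in\kappa/2+jE+\Lambda_0$ for some $j\in\{0,1,2,3\}$. The component of $c/2$ in $\R^k$ has square at least $k/4$. For $j=0,1,2,3$ the squares of its other three components are at least
$$(\tfrac74,0,\tfrac14),\qquad(1,1,0),\qquad(\tfrac74,0,\tfrac14),\qquad(0,1,1).$$
Hence $|c|^2\geq k+8$.

As the singularity is rational, $\phi^*\O(mK_{R_k})$ modulo torsion is a line bundle $\O(D)$ with $R\phi_*\O(D)=\O(mK_{R_k})$ \cite{Esn85}. The divisor $D-mK_{\tilde R_k}$ can be taken integral and exceptional, so $2D-K_{\tilde R_k}=(2m-1)\phi^*K_{R_k}-c$ with $c\in\kappa+2\Lambda$. Riemann--Roch gives
$$\chi(D)=1+\tfrac12m(m-1)K_{R_k}^2-\tfrac18\big(|c|^2-|\kappa|^2\big),$$
and the second claim follows.
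\end{proof}

\section{$\Q$-Gorenstein smoothings and unbounded degenerations}\label{s3}

We smooth $R_k$ by first constructing the central fiber $Y=V\cup Z_1\cup Z_2$ of an slc model. Its three components will meet at one point $P$.

\medskip\noindent\textbf{The surface $V$.} In $\tilde R_k$ contract all curves of $G_k$ except $C_1$ and $C_2$, and put $\Delta_V=C_1+C_2$. The bridge contracts to a corner $P$. It is the toric singularity of the cone with rays $C_1=(2k+1,2)$ and $C_2=(-1,2)$, whose resolution has rays $B_i=(i,1)$ for $0\leq i\leq k$.

\medskip\noindent\textbf{The surface $Z_2$.} With coordinates $w,z,v,u$, let
$$Z_2=\big(u^2-uz(z^2-w^4)=zv^2\big)\subset\P(1,2,5,6).$$
Its boundary curves are $C_2=(w=0)$ and $C_0=(u=v=0)$. The affine part $w=1$ has an $A_3$ point at $z=0$ and $A_1$ points at $z=\pm1$, all on $C_0$. On $C_2$ there are a point $\frac15(1,1)$ and two $A_1$ points, one of which is the corner $P=C_0\cap C_2$. We have $K\sim-2C_2$ and $C_2^2=\frac15$. The function $u^2/zw^{10}$ has divisor $4C_0-10C_2$. Therefore
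\begin{equation}\label{Z2}
C_0\equiv\tfrac52C_2,\qquad K_{Z_2}+\Delta_{Z_2}\equiv\tfrac32C_2.
\end{equation}

\noindent\textbf{The surface $Z_1$.} With coordinates $w,x,y,u$, let
$$\bar Z_1=\big(u^2=xh\big)\subset\P(1,2,2,3),\qquad h=y^2-x^2-w^4.$$
Put $\bar C_1=(w=0)$ and $\bar C_0=(u=h=0)$. Then $K\sim-2\bar C_1$, $2\bar C_0\sim4\bar C_1$, and $\bar C_1^2=\frac12$. The function $z=(y-x)/w^2$ is a coordinate on $\bar C_0$. The surface has five $A_1$ points. Four lie on $\bar C_0$, at $z=\pm1,0,\infty$, and the fifth lies on $\bar C_1$. The points $z=0$ and $z=\infty$ are the corners $\bar C_0\cap\bar C_1$, and we call the second one $P$.

At $z=0$ the pair is toric with rays $\bar C_0=(1,0)$ and $\bar C_1=(1,2)$. Let $\sigma\colon Z_1\to\bar Z_1$ extract the ray $G=(r+6,4)$. We let $\Delta_{Z_1}=C_0+C_1$ be the proper transform of the boundary, so $G$ is not a boundary curve. Then $\sigma^*\bar C_0=C_0+(r+4)G$ and $\sigma^*\bar C_1=C_1+2G$, and so
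\begin{equation}\label{Z1}
C_0\equiv2C_1-rG,\qquad K_{Z_1}+\Delta_{Z_1}\equiv\sigma^*\bar C_1-G=C_1+G.
\end{equation}
The divisor $C_1+G$ has degree $\frac12-\frac1{2r+8}$ on $C_1$ and degree $\frac1{4r+16}$ on $G$, and it meets every other curve. Hence it is ample.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Curve&$\ell$&Side&Singular points other than $P$&Self-intersection\\ \hline
$C_0$&$2k+2$&$Z_1$&$A_1,\ A_1,\ \frac14(1,1)$&$1-\frac r4$\\
&&$Z_2$&$A_1,\ A_1,\ \frac14(1,3)$&$\frac54$\\ \hline
$C_1$&$1$&$Z_1$&$A_1,\ \frac1{2r+8}(1,r+2)$&$\frac12-\frac1{r+4}$\\
&&$V$&$A_1,\ \frac1{2r+8}(1,r+6)$&$-\frac12+\frac1{r+4}-\frac1{4k+4}$\\ \hline
$C_2$&$1$&$Z_2$&$A_1,\ \frac15(1,1)$&$\frac15$\\
&&$V$&$A_1,\ \frac15(1,4)$&$-\frac15-\frac1{4k+4}$\\ \hline
\end{tabular}
\medskip
\caption{\small The double curves of $Y$, and the lengths that we assign to them.}\label{table}
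\end{table}

The curves $C_i$ are nonsingular and rational. Glue the three surfaces along them, matching $P$ and the points in Table \ref{table}. Along $C_0$ this is done with the coordinate $z$. Matched singularities are dual, so the resulting surface $Y$ has orbifold normal crossings along its double locus outside $P$. For each double curve the table gives
\begin{equation}\label{triple}
C^2+C'^2=-\frac{\ell^2}{4k+4}.
\end{equation}

Let $\pi\colon Y\to R_k$ contract $Z=Z_1\cup Z_2$. The divisors $K+\Delta$ on the components are ample over $R_k$ and have matching degrees on the $C_i$, so $Y$ is projective. Both $Z$ and $Z\cap V$ are connected, and their structure sheaves have no higher cohomology. Hence the kernel of $\O_Y\to\O_V$ is acyclic, and
\begin{equation}\label{push}
R\pi_*\O_Y=\O_{R_k}.
\end{equation}

\begin{lemma}\label{vanishing}
Write $\Theta_S=T_S(-\log\Delta_S)$. The reflexive sheaves $\Theta_V(-\Delta_V)$, $\Theta_{Z_1}(-C_0)$ and $\Theta_{Z_2}$ have $H^2=0$.
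\end{lemma}

\begin{proof}
By Serre duality we need the vanishing of the sections, over the nonsingular loci, of $\Omega^1(\log\Delta)$ twisted by $K+\Delta_V$, by $K+C_0$, and by $K$, respectively.

A general fiber of the ruling of $V$ meets $\Delta_V$ once. On it the first sheaf is an extension of $\O(-2)$ by $\O(-1)$, so it has no sections.

On $Z_2$ we have $K\sim-2C_2$, so a section is a logarithmic form without residue along $C_2$. Since $C_0\not\equiv0$, it has no residue along $C_0$ either. It vanishes because $Z_2$ is rational with quotient singularities.

A section on $Z_1$ gives a section $\theta$ of the corresponding sheaf on $\bar Z_1$. The form $\eta=d\log(h/w^4)$ has nonzero residues along both boundary curves. These curves are ample, so the zeros of $\eta$ are isolated. One of them is the nonsingular point $x=y=u=0$. Now
$$\theta\wedge\eta\in H^0(2K+2\bar C_0+\bar C_1)=H^0(\O(1))=\C w,$$
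and $w$ does not vanish at that point. Thus $\theta\wedge\eta=0$, and $\theta=f\eta$ with $f\in H^0(K+\bar C_0)$. This group vanishes because $\bar Z_1$ is rational and $\bar C_0\simeq\P^1$.
\end{proof}

\begin{proposition}\label{logsmooth}
The surface $Y$ has a projective smoothing $\Y$ over $\C[[t]]$ with the lengths in Table \ref{table}, in which $K_\Y$, $Z_1$ and $Z_2$ are $\Q$-Cartier.
\end{proposition}

\begin{proof}
The local model at $P$ is the toric $3$-fold of the cone over the triangle with vertices
$$(0,0),\qquad(2k+1,2),\qquad(-1,2),$$
where $t$ is the height function. The corners of this triangle are those of $V,Z_1,Z_2$ at $P$, and its sides have the lattice lengths $\ell$ in the table. We can choose toric coordinates on the three components compatibly with the gluing, and so the germ $(P\in Y)$ is the central fiber of this model. In Cox coordinates $t=h_1h_2h_3$. Along $C=(h_1=h_2=0)$ we have $h_1^\ell h_2^\ell=t^\ell h_3^{-\ell}$, and $(h_3=0)$ meets $C$ with multiplicity $\ell/(4k+4)$. So in this model $\ord_P\xi=-\ell^2/(4k+4)$.

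View $Y$ as a Deligne--Mumford stack, using the charts $(xy=0)$ at its orbifold normal crossing points. Along $C\setminus\{P\}\simeq\mathbb A^1$, a log structure of type $xy=t^\ell$ over the standard log point is equivalent to a nowhere vanishing section $\xi_C$ of the tensor product of the two normal bundles \cite{KN94}, \cite[Sect.~3]{GS06}. Since matched points are dual, this product is a line bundle on $\mathbb A^1$, and we choose such a section. By \eqref{degree} and \eqref{triple}, it has the same order at $P$ as the section of the toric model. After scaling, their ratio is a unit $u$ on $(P\in C)$ with $u(P)=1$.

Extend $u$ to one component containing $C$ by the toric retraction onto $C$, and let $\nu$ be the ray of $C$. The automorphism $\chi^m\mapsto u^{\langle m,\nu\rangle}\chi^m$ of this germ is the identity on both boundary curves. It rescales the normal direction of $C$ by $u$ and preserves that of the other curve. Using these automorphisms, we can assume that all three sections agree with the toric ones near $P$. Thus $Y$ is log smooth over the standard log point.

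Log smooth liftings over $\C[t]/(t^n)$ exist and are unique \'etale locally. The obstructions to gluing them lie in $H^2(Y,\Theta)$, where $\Theta$ is the relative log tangent sheaf \cite[Prop.~3.14]{Kat89}. This sheaf is locally free on the stack, and it restricts to $\Theta_S$ on each component. The inclusions $Z_2\subset Z\subset Y$ give a filtration of $\Theta$ whose quotients are the three sheaves in Lemma \ref{vanishing}. So there are no obstructions. Passing to coarse spaces, we obtain a formal deformation of $Y$. It is algebraizable and projective, since $H^2(\O_Y)=0$ by \eqref{push}. The remaining claims, including the smoothness of the generic fiber, hold in the local models.
\end{proof}

\begin{theorem}\label{rationalsmoothing}
The surface $R_k$ has a projective $\Q$-Gorenstein smoothing with Milnor number $4$, and $K_{R_k}\cdot\Gamma=1/(4k+13)$. In particular, $K_{R_k}$ is ample over $Q$.
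\end{theorem}

\begin{proof}
On $\Y$ consider
$$A=\Big(1+\frac2r\Big)Z_1+\Big(\frac32-\frac5{2r}\Big)Z_2.$$
As $r-9=4k+4$, the slope of $C_0\subset Z_2$ is $1/r$. By \eqref{restrict}, \eqref{Z2} and \eqref{Z1},
$$-A|_{Z_2}\equiv\Big(\frac32-\frac5{2r}\Big)C_2+\frac1rC_0\equiv K_{Z_2}+\Delta_{Z_2},\qquad
-A|_{Z_1}\equiv\Big(1+\frac2r\Big)C_1-\frac1rC_0\equiv K_{Z_1}+\Delta_{Z_1}.$$
So $-A$ is ample on $Z$, and $K_\Y+A$ is numerically trivial on $Z$. In particular $(K_\Y+A)|_V$ is trivial on $C_1$ and $C_2$, and so it is the pull-back of $K_{R_k}$. It follows that the generic fiber $X$ has $K_X^2=K_{R_k}^2$. On $V$ we have $K_V\cdot\Gamma=-1$ and $C_1\cdot\Gamma=\frac12$, and therefore
$$K_{R_k}\cdot\Gamma=-1+\frac12\Big(2+\frac2r\Big)=\frac1r.$$

Let $H$ be a sufficiently ample line bundle on $R_k$. By \eqref{push}, $\pi^*H$ lifts to $\Y$, and so do all sections of its positive powers. The $\operatorname{Proj}$ of the section ring is a flat deformation $\mathcal R$ of $R_k$, with a contraction $\Y\to\mathcal R$ extending $\pi$. A contracted curve in $X$ would specialize to a curve in $Z$ of $A$-degree zero, which is impossible. Hence the generic fiber of $\mathcal R$ is $X$.

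The sheaf $\omega_{\mathcal R}^{[m]}$ is flat over $\C[[t]]$, and its restriction to $R_k$ is a subsheaf of $\omega_{R_k}^{[m]}$. The colength is
$$\chi(R_k,mK_{R_k})-\chi(X,mK_X),$$
which is at most $0$ by Lemma \ref{lattice}. So the smoothing is $\Q$-Gorenstein. By Noether's formula its Milnor number is $(k+12)-(k+8)=4$.
\end{proof}

\begin{theorem}\label{unbounded}
There are $\Q$-Gorenstein normal degenerations $W_k$, for $k\geq1$, which satisfy (1) and (2) in Theorem \ref{introA} and all have the same $K^2$. For infinitely many $k$ their general fibers are deformation equivalent.
\end{theorem}

\begin{proof}
Fix a very ample $H_0$ on $Q$ with $H^1(Q,mH_0)=0$ for all $m>0$. We use the same letter for its pull-backs. As $K_{\tilde Q}$ is nef over $Q$, the cone theorem shows that $K_{\tilde Q}+4H_0$ is nef. Pull it back to $\tilde R_k$ and push it forward to $R_k$. The result is nef, and $K_{R_k}+4H_0$ is the sum of this divisor and a nonnegative multiple of $\Gamma$. Since $K_{R_k}\cdot\Gamma>0$, we conclude that $K_{R_k}+4H_0$ is nef. Also $K_{R_k}+mH_0$ is ample for $m\gg0$. Hence $K_{R_k}+H$ is ample for $H=5H_0$ and every $k$.

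Let $W_k\to R_k$ be the double cover branched along a nonsingular member of $|2H|$ which avoids the singular point. The bundle $H$ and the branch curve lift to $\mathcal R$, because $H^2(\O_{R_k})=H^1(R_k,2H)=0$. This gives a $\Q$-Gorenstein smoothing of $W_k$ over $\C[[t]]$. The $\Q$-Gorenstein condition involves only finitely many powers of $\omega$. So the family descends to a $\Q$-Gorenstein family over a pointed variety, and we pull it back to a general curve through the marked point.

The class $K_{W_k}$ is the pull-back of $K_{R_k}+H$. The cover is \'etale over the singular point of $R_k$, whose index is divisible by $r$ by Theorem \ref{rationalsmoothing}. Finally,
$$K_{W_k}^2=2\big((K_{\tilde Q}+H)^2+4\big)$$
by Lemma \ref{lattice}, and nonsingular surfaces with ample $K$ and fixed $K^2$ form finitely many deformation classes.
\end{proof}

\section{Numerical bounds from the slc model}\label{s4}

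From now on $(W\subset\W)\to(0\in\D)$ is as in Theorem \ref{introC}, and $X$ is a general fiber. A number is \emph{bounded} if its absolute value is at most a constant depending only on $v,g,b$. We write $c$ for such constants. Singularities are \emph{bounded} if their graphs lie in a finite list depending only on $v,g,b$. The Betti numbers of $X$ are bounded. By Remark \ref{tools} (4), we can assume that $W$ is not log canonical.

We begin with a local lemma. Its last part says that a pole of $\xi$ at a degenerate cusp is controlled by the orders of $\xi$ on strictly shorter curves.

\begin{lemma}\label{local}
Let $y$ be a point of the double locus of an slc model, and let $p$ be a point over $y$ of the normalization of a boundary curve $C$.
\begin{itemize}
\item[(1)] We have $e(M_y)\geq0$.
\item[(2)] At an orbifold normal crossing point, $\ord_p\xi=e(M_y)$. At a pinch point, $\ord_p\xi=2e(M_y)-6$.
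\item[(3)] If $p$ lies over a corner, there is a constant $c_y$, depending only on the index one cover of the surface germ $(y\in Y)$, such that
$$\ord_p\xi\geq-c_y\Big(1+\sum_{p'}|\ord_{p'}\xi|\Big).$$
Here $p'$ runs over the points above $y$ on boundary curves of length less than $\ell_C$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) After a base change, take a relative minimal model $h\colon\Y'\to\Y$ of a semistable resolution. It is crepant. Along its double locus it has the form $xyz=t$ or $(xy=t)\subset\frac1n(a,-a,1)$ \cite[Thm.~4.1]{Kaw94}. So its Milnor fibers have $e=0$ on the double locus and $e\geq1$ elsewhere, with equality outside a finite set. By additivity, $e(M_y)$ is at least the Euler characteristic of the complement of the double locus in $h^{-1}(y)$. A component contracted to $y$ contributes $e(S\setminus\Delta_S)\geq0$, by Remark \ref{tools} (2). In any other component, a connected fiber is a point or a tree of rational curves, and it meets $\Delta_S$ in at most two connected pieces. Its contribution is again nonnegative.

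(2) We project $M_y$ to the double curve and count the fibers which are not annuli. If $xy=t^\ell f_0(z^n)+\cdots$, then both numbers equal the order of $f_0$. A deformation of a pinch point has the form $x^2-zy^2=a(z,t)+a'(t)y$. Let $d$ be the order in $z$ of the lowest nonzero $t$-coefficient of $4za-a'^2$. There are $d$ nodal fibers, and the fiber over $z=0$ adds $1$, so $e(M_y)=d+1$. (If $a'=0$, these are $d-1$ nodal fibers and two disks.) Put $z=\zeta^2$ and complete the square. In the conormal frame $dy$, we find that $\xi$ is a constant times the leading coefficient of $(4za-a'^2)/\zeta^4$. Its order is $2d-4$.

(3) Passing to the index one cover preserves lengths. It multiplies orders by $1$ or $2$, up to an error of at most $2$. So we can assume that $Y$ is a degenerate cusp. Choose three general functions $x_1,x_2,z$ on it. They map $Y$ finitely and birationally onto a hypersurface $F_0=0$ which has normal crossings outside the origin and whose section $z=0$ is reduced. The map is a local isomorphism at general points of the double curves. Extend the three functions to $\Y$, and let $F(x_1,x_2,z,t)=0$ be the image, where $F|_{t=0}=F_0$.

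The scheme $(F_{x_1}=F_{x_2}=0)$ is finite and flat over the $(z,t)$-plane. So the critical values of $F(\cdot,\cdot,z,t)$ are the roots of a monic polynomial $\Pi$ with coefficients in $\C\{z,t\}$. For small $z\neq0$ and $t\to0$ there are three kinds of roots.
\begin{itemize}
\item Some have a nonzero limit. These limits depend only on $F_0$.
\item Those at the nodes created by the projection are identically zero.
\item Those at the image of a double curve $C$ have leading term $\lambda_C\,t^{\ell_C}$, where $\lambda_C$ equals $\xi_C$ up to a meromorphic frame depending only on $F_0$.
\end{itemize}
Let $a(z)$ be the product of the leading coefficients of all roots of order less than $\ell_C$ in $t$. Multiply $a(z)$ by any elementary symmetric function of the leading coefficients of the roots of order $\ell_C$. Up to sign, the result is a Taylor coefficient in $t$ of a coefficient of $\Pi$, so it is holomorphic at $z=0$. The same holds for $a(z)$ itself. Hence $a\lambda_C$ is integral over $\C\{z\}$, and so it has no pole. The order of $a$ is at most a constant times $1+\sum|\ord_{p'}\xi|$, which proves (3).
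\end{proof}

After a base change, let $\pi\colon\Y_0\to\W$ be the relative canonical model of a semistable resolution \cite[Ch.~7]{KM98}. It is an slc model, and $K_{\Y_0}$ is $\pi$-ample. By inversion of adjunction, $\pi$ is an isomorphism exactly outside the non-log canonical points of $W$. Write
$$\pi^*K_\W=K_{\Y_0}+A.$$
By the negativity lemma, $A$ is effective and its support is the whole exceptional locus. Slopes will refer to this $A$. Let $V$ be the component birational to $W$. Then $\Delta_V$ is the exceptional divisor of $V\to W$, and \eqref{restrict} gives
\begin{equation}\label{KZ}
L:=K_W|_V=K_V+\Delta_V+\sum|s_C|C,\qquad K_S+\Delta_S\equiv\sum s_CC\quad(S\neq V).
\end{equation}

The first step is a Miyaoka--Yau argument for Milnor fibers; compare \cite{Wah94}.

\begin{lemma}\label{volume}
The numbers $\sum_{S\neq V}(K_S+\Delta_S)^2$ and $q(V)$ are bounded.
\end{lemma}

\begin{proof}
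We first bound $e(V\setminus\Delta_V)$ from below. Run a $(K_V+\Delta_V)$-MMP. The push-forward of $L$ stays nef, so by \eqref{KZ} every contracted curve meets a boundary curve different from itself. It is a $\P^1$. If it is not in the boundary, then it meets the boundary at exactly one point, by Remark \ref{tools} (3). Thus $e(V\setminus\Delta_V)$ does not increase, and the number of connected components of the boundary does not change.

If the MMP ends with a nef divisor, then $e(V\setminus\Delta_V)\geq0$ by Remark \ref{tools} (2). Otherwise it ends with a Mori fiber space whose boundary dominates the base. Then the non-klt locus is connected, and $V$ is rational or ruled over a curve of genus at most $g$. In this case $e(V\setminus\Delta_V)=e(W)-1\geq-4g$.

Now
$$e(X)=e(V\setminus\Delta_V)+\sum_{x\text{ lc}}\mu_x+\sum_{x\text{ not lc}}(1+\mu_x),$$
so both sums are bounded. The specialization sequence gives $2q(V)=b_3(W)\leq b_3(X)+\sum\mu_x$. For a non-log canonical point $x$, Lemma \ref{local} (1) and Remark \ref{tools} (2) give
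$$1+\mu_x\geq\sum_{\pi(S)=x}e(S\setminus\Delta_S)\geq\frac13\sum_{\pi(S)=x}(K_S+\Delta_S)^2.\qedhere$$
\end{proof}

\begin{lemma}\label{combinatorics}
On $\Y_0$ the following are bounded: the number of components and their irregularities; the number of boundary curves, their genera and their slopes; the number of points where the different is nonzero; and the number of curves in the minimal resolution of a corner. Moreover, every boundary curve has $C^2\leq c$.
\end{lemma}

\begin{proof}
The number of components is bounded by Lemma \ref{volume} and Remark \ref{tools} (4). Let $S\neq V$, and take $(\bar S,B)$ as in Remark \ref{tools} (5). On a common resolution, let $D$ be the pull-back of $K_{\bar S}+B$ minus the pull-back of $K_S+\Delta_S$. Its push-forward to $\bar S$ is effective, and $-D$ is nef over $\bar S$. So $D\geq0$, and each fiber over $\bar S$ is contained in $D$ or disjoint from it \cite[Lem.~3.39]{KM98}.

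Let $E$ be a curve on the minimal resolution of $S$ with log discrepancy $0$ for $(S,\Delta_S)$. Its coefficient in $D$ must vanish, so it also has log discrepancy $0$ for $(\bar S,B)$. Suppose that it is exceptional over $\bar S$. Then $D$ misses the fiber containing $E$, and the ample divisor $K_S+\Delta_S$ is trivial on this fiber. So $\bar S\dashrightarrow S$ is a morphism near the center of $E$, and it factors through the minimal resolution of $S$. This is a contradiction. Hence $E$ is a component of $B$.

This applies to the boundary curves, and to all but at most two of the curves over a corner. Restricting $D$ to a boundary curve shows that its different is supported on the nodes of $B$. This bounds the discrete data of $S$.

The boundary curves of $V$ are glued to curves on the other components. Each has positive degree for $K_V+\Delta_V$, and so it is a node of the resolution graph of $W$. The resolution of a corner of $V$ is therefore a bridge, possibly followed by a node with two $(-2)$-leaves. It has at most $b+3$ curves.

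Put $d_C=(K_S+\Delta_S)\cdot C=d_{C'}>0$. Adjunction gives $\frac1{42}\leq d_C\leq c$. Then $C^2\leq c$ by the Hodge index theorem if $S\neq V$, while $C^2<0$ on $V$. Finally, fix $\alpha>0$. By \eqref{KZ}, and since the terms of $C$ and $C'$ cancel,
$$\sum_{\alpha_S\geq\alpha}(K_S+\Delta_S)^2=\sum_{C:\ \alpha_S\geq\alpha>\alpha_{S'}}s_Cd_C.$$
All terms on the right are positive, and every positive slope occurs for some $\alpha$. So the slopes are bounded by Lemma \ref{volume}.
\end{proof}

We now run an MMP over $\D$ with scaling of $A$. Suppose that $K_{\Y_i}+\tau_{i-1}A$ is nef, starting with $\tau_{-1}=1$, and that $K_{\Y_i}$ is not nef. The bound on the length of extremal rays gives a rational $0<\tau_i\leq\tau_{i-1}$ such that $K_{\Y_i}+\tau_iA$ is nef and vanishes on a $K$-negative extremal ray. Let
$$\Y_i\longrightarrow\U_i\longleftarrow\Y_{i+1}$$
be the contraction of this ray and the relative canonical model, which exists by \cite{BCHM10}. Only the central fiber changes, and the second morphism is small. The proper transform of $A$ is again $\Q$-Cartier, because $K+\tau_iA$ descends to $\U_i$. We keep the name $A$.

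Each $\Y_i$ is an slc model. Discrepancies increase strictly over the locus where a step is not an isomorphism. So $\Y_i\dashrightarrow\Y_0$ is an isomorphism at the generic point of every log canonical center of $(\Y_i,Y_i)$. Thus the components, boundary curves and corners of $\Y_i$ are among those of $\Y_0$, with the same lengths and slopes.

\begin{lemma}\label{euler}
On every $\Y_i$ the following are bounded: the numbers $b_2(S)$, the sum of the Milnor numbers of the isolated singularities, and the sum of the $e(M_y)$ over the double locus.
\end{lemma}

\begin{proof}
We have $e(X)=\sum_Se(S\setminus\Delta_S)+\sum\mu_x+\sum e(M_y)$. The last two sums have nonnegative terms. By Lemma \ref{combinatorics}, $e(S\setminus\Delta_S)\geq b_2(S)-c$.
\end{proof}

\begin{proposition}\label{corners}
The corners are bounded. On every $\Y_i$ the sum $\sum_p|\ord_p\xi|$ is bounded, and so $C^2+C'^2$ is bounded for every boundary curve $C$.
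\end{proposition}

\begin{proof}
We first work on $\Y_0$. For a singular point $x$ of a component, put $n(x)=K_x^2+e(E_x)-1$. Here $E_x$ is the exceptional divisor of the minimal resolution, and $K_x$ is the discrepancy cycle. Noether's formula on the minimal resolutions $\tilde S$, together with $\sum(K_S+\Delta_S)^2=K_X^2$, gives
$$\sum_xn(x)=\sum_S\Big(12\chi(\O_{\tilde S})-e(S)+2(K_S+\Delta_S)\cdot\Delta_S-\Delta_S^2\Big)-K_X^2\geq-c.$$
The inequality follows from Lemmas \ref{combinatorics} and \ref{euler}.

At an isolated singularity, $n(x)=\mu_x-12p_g(x)\leq\mu_x$ \cite{LW86}. The singular plt points on the boundary form a bounded number of dual pairs. For a chain $[e_1,\ldots,e_j]$ we have $n(x)\leq2+\sum(3-e_i)$, and the sums $\sum(3-e_i)$ of two dual chains add up to $2$. So each pair contributes at most $6$. Therefore the sum of $n(x)$ over the corners is at least $-c$. If a corner has $j$ exceptional curves, with self-intersections $-e_i$, then $n(x)\leq j-\frac13\sum(e_i-2)$. As $j$ is bounded, so are the $e_i$.

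A degenerate cusp is determined by the cycle of toric germs in its normalization \cite{SB83}. So only finitely many occur, and the constants in Lemma \ref{local} (3) are bounded. We now argue by induction on $\ell_C$, which takes a bounded number of values. Suppose that all orders on shorter curves are bounded. By Lemma \ref{local}, the orders on $C$ are bounded below, and they are nonnegative outside the corners and pinch points. The number of pinch points is bounded, since they are fixed points of an involution on a curve of bounded genus. The sum of the orders on $C$ is at most $c$, by \eqref{degree} and Lemma \ref{combinatorics}. Hence $\sum_{p\in C}|\ord_p\xi|$ is bounded.

On $\Y_i$ the orders at the corners are the same as on $\Y_0$. The others are controlled by Lemmas \ref{local} (2) and \ref{euler}.
\end{proof}

\section{Antiflips and boundedness}\label{s5}

Write one step of the MMP as $\Y\to\U\leftarrow\Y^+$, with parameter $\tau\leq1$. For a component $S$ of $Y$, let $S\to T$ be the Stein factorization of $S\to\U$. Then $-(K_S+\Delta_S)$ is ample over $T$, and by \eqref{restrict}
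\begin{equation}\label{trivial}
K_S+\Delta_S\equiv_T\tau\sum s_CC.
\end{equation}
Suppose that $S\to T$ is birational, and let $\Delta_T$ be the image of $\Delta_S$. Then $(T,\Delta_T)$ is log canonical. There is a corresponding component $S^+\to T$ of $Y^+$, on which $K+\Delta$ is relatively ample and satisfies the analogue of \eqref{trivial}. We call the curves contracted by $S^+\to T$ \emph{flipped curves}. They are not boundary curves.

We say that a boundary curve is \emph{upward} if its slope is negative, that is, if $\alpha_{S'}>\alpha_S$. By \eqref{trivial}, a curve contracted by $S\to T$ and not contained in $\Delta_S$ meets an upward curve. Likewise, a flipped curve meets a curve of positive slope.

\begin{lemma}\label{steps}
The MMP ends after a bounded number of steps.
\end{lemma}

\begin{proof}
Only boundedly many steps lose a component or a boundary curve. Consider any other step. Among the components for which $S\to T$ or $S^+\to T$ is not an isomorphism, let $S$ be one with $\alpha_S$ minimal. Suppose that $S^+$ contains a flipped curve. It meets a curve $C$ with $\alpha_{S'}<\alpha_S$, and the different of $C$ strictly decreases at that point. But $S'$ does not change, which contradicts Remark \ref{facts} (2). So $S^+=T$.

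Let $\rho(S)\leq b_2(S)$ be the rank of the group of Weil divisors modulo numerical equivalence. We have shown that the vector of the $\rho(S)$, ordered by increasing $\alpha_S$, decreases lexicographically. Its length and entries are bounded by Lemmas \ref{combinatorics} and \ref{euler}.
\end{proof}

\begin{proposition}\label{antiflip}
If the quotient singularities of the components of $Y^+$ are bounded, then so are those of the components of $Y$.
\end{proposition}

\begin{proof}
We prove the following by descending induction on $\alpha_S$: the quotient singularities of $S$ are bounded, and so are the self-intersections of the boundary curves contracted by $S\to T$. The induction hypothesis, Remark \ref{facts} (2) and Proposition \ref{corners} give:
\begin{itemize}
\item[$(*)$] The singularities of $S$ on upward curves are bounded. An upward curve which is contracted has bounded self-intersection.
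\end{itemize}
Every contracted curve meets $\Delta_S$. By Remark \ref{tools} (3), near a fiber of positive dimension $\Delta_S$ is connected and $S$ has only quotient singularities. A contracted boundary curve has negative degree for $K_S+\Delta_S$, so it passes through at most one corner, and only once.

\medskip\noindent\textbf{Case 1: $T$ is a surface.} We first show that the quotient singularities of $T$ are bounded. Let $\Gamma$ be a flipped curve. Its image lies on $\Delta_T$, and so it is a quotient singularity. At this point $\Delta_T$ has at most two branches, and they are nonsingular. Pulling back a function of order $1$ on a branch shows that its proper transform has intersection at most $1$ with $\Gamma$. As the slopes are bounded, \eqref{trivial} gives $K_{S^+}\cdot\Gamma\leq c$. So $\Gamma$ has bounded self-intersection on the minimal resolution of $S^+$.

The number of flipped curves is bounded by Lemma \ref{euler}. On the minimal resolution of $S^+$, the curves over a point of $T$ form a tree which blows down to the graph of a quotient singularity, and only flipped curves can be $(-1)$-curves in it. So its valencies are bounded. The singularities of $S^+$ are bounded by hypothesis, and hence the whole tree is bounded. This proves the claim about $T$.

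Now let $u\in T$ be a point over which $S\to T$ is not an isomorphism. Then $(T,\Delta_T)$ is plt at $u$, and $\Delta_T$ has at most one branch $C$ there. Write its pull-back as $C+\sum m_\Gamma\Gamma$, where $\Gamma$ runs over the curves above $u$. By \eqref{trivial}, the log discrepancy of $\Gamma$ over $T$, without boundary, is
\begin{equation}\label{logdisc}
a_\Gamma+(1-\tau s_C)m_\Gamma,
\end{equation}
where $a_\Gamma=\tau s_\Gamma$ for a boundary curve and $a_\Gamma=1$ otherwise. It is enough to bound \eqref{logdisc}. Indeed, a divisor of bounded log discrepancy over a bounded quotient singularity appears after boundedly many blow-ups of the minimal resolution, and the number of curves $\Gamma$ is bounded.

If there is no branch $C$, the second term is absent. If the component $S'$ is contracted onto $C$, then \eqref{trivial} on a general fiber of $S'$ gives $\tau s_C=1$, and the second term vanishes. In the remaining case $C$ is a boundary curve on both $Y$ and $Y^+$, and we bound the $m_\Gamma$.

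Let $p$ be the point of $C$ over $u$, and put $J=\sum m_\Gamma\,\Gamma\cdot C\geq0$. Define $J'$ in the same way on $S'$, and $J_+,J'_+$ on the two sides in $Y^+$. The section $\xi_C$ is the same on both models. Comparing the frames in Definition \ref{xi} with those pulled back from $T$ and $T'$, we obtain
$$\ord_p^{\Y}\xi+J+J'=\ord_p^{\Y^+}\xi+J_++J'_+.$$
The numbers $J_+,J'_+$ are bounded because the trees above are bounded. So $J$ is bounded by Proposition \ref{corners}.

Some curve $\Gamma$ passes through $p$, so either $p$ is a corner or $C$ is upward. In both cases $S$ has a bounded singularity at $p$, and so $m_\Gamma$ is bounded for all $\Gamma$ through $p$. Suppose that some $\Gamma$ misses $p$. Then $\Delta_S=C+C_1$ near the fiber, where $C_1$ is a contracted upward curve through $p$ which meets every such $\Gamma$. From $(C+\sum m_\Gamma\Gamma)\cdot C_1=0$ we obtain
$$\sum_{\Gamma\neq C_1}m_\Gamma\,\Gamma\cdot C_1\leq-m_{C_1}C_1^2.$$
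By $(*)$, this bounds the remaining $m_\Gamma$.

\medskip\noindent\textbf{Case 2: $T$ is a point or a curve.} Let $\Delta^{\uparrow}\neq0$ be the union of the upward curves. If $T$ is a curve, then $S\to T$ is a $\P^1$-fibration, and the horizontal part of $\Delta_S$ is an upward section. Elementary transformations in general fibers do not affect the singularities or the vertical curves. So we can assume that this section has bounded self-intersection. In both cases $(*)$ shows that the intersection matrix of $\Delta^{\uparrow}$ lies in a finite set.

By \eqref{trivial}, the divisor $\sum_{C\subset\Delta^{\uparrow}}|s_C|C$ is positive on every contracted upward curve. As there are finitely many matrices, some Cartier divisor $H$ with support $\Delta^{\uparrow}$ and bounded positive coefficients has the same property. Every other contracted curve meets $\Delta^{\uparrow}$. For boundary curves this follows from connectedness, since each has at most one corner. So $H$ is ample, after adding a bounded multiple of a fiber if $T$ is a curve.

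The numbers $H^2$ and $\chi(\O_S)=1-q(S)$ are bounded. So is $K_S\cdot H$, by adjunction, since the differents do not increase along the MMP. By Remark \ref{tools} (1), $S$ lies in a bounded family. The contracted boundary curves have bounded $H$-degree, and hence bounded self-intersection.
\end{proof}

\begin{theorem}\label{bounded}
Under the hypotheses of Theorem \ref{introC}, the pairs $(V,\Delta_V)$ form a bounded family. Consequently $W$ has a bounded number of singular points, and their graphs belong to a finite list. The surfaces $W$ with only rational singularities form a bounded family.
\end{theorem}

\begin{proof}
Let $\Y_n$ be the last model. Its canonical model over $\D$ has a stable central fiber with $K^2=K_X^2$. By Remark \ref{tools} (4), this fiber has bounded index. The index of an slc model is the index of its central fiber, and $\Y_n$ is crepant over the canonical model. So $K_{\Y_n}$ has bounded index.

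This bounds the orders of the plt points on the boundary curves of $Y_n$. The corners are bounded by Proposition \ref{corners}. The remaining quotient singularities are T-singularities \cite[Sect.~3]{KSB88}, and they have bounded index and bounded Milnor number. So all quotient singularities of the components of $Y_n$ are bounded. By Lemma \ref{steps} and Proposition \ref{antiflip}, the same holds for $Y_0$.

The other singularities of $V$ are strictly log canonical, and so they have index at most $6$. By Lemma \ref{combinatorics} and Proposition \ref{corners}, the self-intersections of the boundary curves of $V$ are bounded. The slopes in \eqref{KZ} solve the negative definite system $L\cdot C=0$, which therefore comes from a finite list. Hence $mL$ and $m(K_V+\Delta_V)$ are Cartier for some bounded $m>0$.

The divisor $K_V+\Delta_V$ is ample over $W$. By the cone theorem, $K_V+\Delta_V+4mL$ is nef, and so $H=m(K_V+\Delta_V+5mL)$ is ample. We have
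$$L^2=L\cdot(K_V+\Delta_V)=K_W^2,\qquad(K_V+\Delta_V)^2=K_W^2-\sum_{S\neq V}(K_S+\Delta_S)^2.$$
Thus $H^2$, $H\cdot\Delta_V$ and $H\cdot K_V$ are bounded. Also $1-q(V)\leq\chi(\O_V)\leq\chi(\O_X)$. By Remark \ref{tools} (1), the pairs $(V,\Delta_V)$ are bounded. As $W$ is the contraction of $\Delta_V$, the claims about its singular points follow.

If these points are rational, then their local class groups have bounded order. So $K_W$ has bounded Cartier index, and Remark \ref{tools} (1) applies to $W$ itself.
\end{proof}

\begin{remark}
The slc model of Section \ref{s3} shows where the argument breaks for long bridges. At $P$ the section $\xi$ of $C_0$ has a pole of order $k+1$, while its orders on the two shorter curves are bounded. This is compatible with Lemma \ref{local} (3) only because the corner of $V$ is unbounded. We do not know whether rational singularities with Milnor number $1$, $2$ or $3$ can behave as in Theorem \ref{introA}.
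\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[Ale94]{Ale94} V. Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. 5 (1994), 779--810.

\bibitem[Art62]{Art62} M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. 84 (1962), 485--496.

\bibitem[BPSS26]{BPSS26} M. Beke, H. Park, D. Shin, A. I. Stipsicz, \emph{Normal complex surface singularities with rational homology disk smoothings}, arXiv:2610.20991.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[CU26a]{CU26a} M. Canedo, G. Urz\'ua, \emph{Rational homology disk degenerations of elliptic surfaces}, arXiv:2605.06668.

\bibitem[CU26b]{CU26b} M. Canedo, G. Urz\'ua, \emph{Degenerations of the complex projective plane with only rational singularities}, arXiv:2607.19348.

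\bibitem[Esn85]{Esn85} H. Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. 362 (1985), 63--71.

\bibitem[GS83]{GS83} G.-M. Greuel, J. Steenbrink, \emph{On the topology of smoothable singularities}, Proc. Sympos. Pure Math. 40, Part 1 (1983), 535--545.

\bibitem[GS06]{GS06} M. Gross, B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006), 169--338.

\bibitem[HP10]{HP10} P. Hacking, Yu. Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. 146 (2010), 169--192.

\bibitem[HTU17]{HTU17} P. Hacking, J. Tevelev, G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. 26 (2017), 279--345.

\bibitem[HMX13]{HMX13} C. Hacon, J. McKernan, C. Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. 177 (2013), 1077--1111.

\bibitem[HMX14]{HMX14} C. Hacon, J. McKernan, C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

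\bibitem[Kat89]{Kat89} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[Kaw94]{Kaw94} Y. Kawamata, \emph{Semistable minimal models of threefolds in positive or mixed characteristic}, J. Algebraic Geom. 3 (1994), 463--491.

\bibitem[KN94]{KN94} Y. Kawamata, Y. Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994), 395--409.

\bibitem[Kol85]{Kol85} J. Koll\'ar, \emph{Toward moduli of singular varieties}, Compositio Math. 56 (1985), 369--398.

\bibitem[Kol91]{Kol91} J. Koll\'ar, \emph{Flips, flops, minimal models, etc.}, Surveys in Differential Geometry 1 (1991), 113--199.

\bibitem[Kol13]{Kol13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

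\bibitem[K+92]{K92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KSB88]{KSB88} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem[Lan03]{Lan03} A. Langer, \emph{Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem[Lau72]{Lau72} H. Laufer, \emph{On rational singularities}, Amer. J. Math. 94 (1972), 597--608.

\bibitem[LW86]{LW86} E. Looijenga, J. Wahl, \emph{Quadratic functions and smoothing surface singularities}, Topology 25 (1986), 261--291.

\bibitem[PS26a]{PS26a} H. Park, D. Shin, \emph{Positivity of Wahl defects and specialization of reflexive powers of the canonical sheaf}, arXiv:2610.21092.

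\bibitem[PS26b]{PS26b} H. Park, D. Shin, \emph{Smoothing components of normal surface singularities and Koll\'ar's conjecture}, arXiv:2612.16025.

\bibitem[SB83]{SB83} N. I. Shepherd-Barron, \emph{Degenerations with numerically effective canonical divisor}, in The birational geometry of degenerations, Progr. Math. 29, Birkh\"auser, 1983, 33--84.

\bibitem[SSW08]{SSW08} A. I. Stipsicz, Z. Szab\'o, J. Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008), 477--517.

\bibitem[Wah94]{Wah94} J. Wahl, \emph{Miyaoka--Yau inequality for normal surfaces and local analogues}, Contemp. Math. 162 (1994), 381--402.

\bibitem[Wah13]{Wah13} J. Wahl, \emph{Log-terminal smoothings of graded normal surface singularities}, Michigan Math. J. 62 (2013), 475--489.

\end{thebibliography}

\end{document}
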